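\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[a4paper,margin=2.3cm]{geometry}
\newcommand{\hh}{\mathbb H^1}
\newcommand{\rr}{\mathbb R}
\newcommand{\tmc}{\mathscr H}
\newcommand{\Q}{\mathcal Q}
\newcommand{\s}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A maximum principle for Pansu--Minkowski spheres]{A maximum principle for Pansu--Minkowski spheres in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fogagnolo, Pinamonti and Verzellesi proved that the closed, mean convex critical points of the \emph{total mean curvature} in the first Heisenberg group, under an area constraint, are the \emph{Pansu--Minkowski spheres}. We give a short, self-contained proof. A first-order maximum principle shows that two explicit functions are constant on each half of a critical surface, and this yields its symmetry and its profile at once. The argument also shows that mean convexity can be dropped whenever the surface has a characteristic point.
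\end{abstract}
\maketitle

\section{Introduction}

In Euclidean space, round spheres are the model critical points both of area at fixed volume and of total mean curvature at fixed area. In the Heisenberg group $\hh$, the first problem leads to the \emph{Pansu sphere} \cite{RR}. The second was recently studied by Fogagnolo, Pinamonti and Verzellesi \cite{FPV}, who found a whole family of critical surfaces.

\medskip
For a closed surface $S\subseteq\hh$ with horizontal mean curvature $H$ and sub-Riemannian area element $d\sigma$, the \emph{area}, the \emph{total mean curvature} and the \emph{Minkowski quotient} are
\[
\sigma(S)=\int_S d\sigma,\qquad \tmc(S)=\int_S H\,d\sigma,\qquad \Q(S)=\sigma(S)^{-\frac23}\tmc(S).
\]
A variation is \emph{non-characteristic} if it is supported away from the points where $S$ is tangent to the horizontal distribution. Given $L\in(0,\frac12]$, put $k=1-2L$ and $s_L=\arccos\sqrt k$. The \emph{Pansu--Minkowski sphere} $S_L$ is obtained by rotating about the $t$-axis the curve
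\begin{equation}\label{profile}
x_L(s)=\frac1{2L}\Big(\cos s-\frac{k}{\cos s}\Big),\qquad
t_L(s)=\frac1{4L^2}\Big(\frac s2+\frac{\sin 2s}4-k^2\tan s\Big),\qquad |s|\leq s_L.
\end{equation}
For $L=\frac12$ the terms containing $k$ are absent, and $S_L$ is the Pansu sphere. Our purpose is to give a simpler proof of the classification theorem \cite[Theorem 1.2]{FPV}. As in \cite{FPV}, surfaces are embedded, connected, of class $C^2$, and smooth away from characteristic points.

\begin{theorem}\label{main}
Let $S\subseteq\hh$ be a closed, mean convex surface. Then (i) is equivalent to (ii), and (iii) is equivalent to (iv):
\begin{itemize}
\item[(i)] $S$ is critical for $\tmc$ along area-preserving non-characteristic variations;
\item[(ii)] up to intrinsic dilations and left-translations, $S=S_L$ for some $L\in(0,\frac12]$;
\item[(iii)] $S$ is critical for $\Q$ along non-characteristic variations;
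\item[(iv)] up to intrinsic dilations and left-translations, $S=S_{\frac14}$.
\end{itemize}
Moreover, $\Q(S_L)\geq(18\pi)^{\frac13}$ for all $L\in(0,\frac12]$, with equality exactly when $L=\frac14$.
\end{theorem}

The difficulty lies in (i)$\Rightarrow$(ii), since the Euler--Lagrange equation is hyperbolic and is singular at characteristic points. In \cite{FPV}, rotationally invariant solutions are classified first. Symmetry near a characteristic point is then proved in two separate cases: by an energy estimate, and by a flux argument combined with the local theory of constant mean curvature surfaces \cite{RR}. Finally, symmetry is propagated by a uniqueness theorem for hyperbolic equations, whose hypotheses are checked through the second variation.

\medskip
We replace these steps by one maximum principle. In the notation of Section \ref{prelim}, the equation reads $e\alpha+\alpha^2+LH=0$, and its characteristic directions are $e$ and $V=\s+Le$. The functions
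\[
M=\alpha^2r^2+2Lp,\qquad N=2\alpha q-\alpha^2r^2+2Lp
\]
turn out to satisfy
\[
\alpha\, eM=(M-N)\,e\alpha,\qquad \alpha\, VN=(N-M)\,V\alpha .
\]
Stokes' theorem and a linear ordinary differential equation show that $e\alpha$ and $V\alpha$ do not vanish. The first derivative test then forces $M$ and $N$ to be equal to the same constant, and these two algebraic relations give \eqref{profile}. Besides calculus, we use only the Poincar\'e--Hopf theorem.

\medskip
Several ingredients come from \cite{FPV}, and are proved again here: the field $V$, the transport equation for $H$, the conservation laws carried by $\mu$ and by $\sqrt{|H(H-4L)|}$, Lemma \ref{pole}, identity \eqref{positive}, and the final one-variable computation. On rotationally invariant surfaces, $M$ and $N$ reduce to the first integral found there. The first variation formulas are contained in \cite{V}; we derive them with Poincar\'e--Cartan forms, in the manner of \cite{BGG}. Counting characteristic points by their index goes back to \cite{CHMY}, and maximum principles along hyperbolic characteristics go back to \cite{ANP}. The new ingredients are the function $g$ of Lemma \ref{topology}, the sign conditions of Section \ref{signs}, and the system for $M$ and $N$.

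\subsection*{Plan of the paper}
Section \ref{prelim} fixes the notation and describes $S_L$. Section \ref{variation} derives the Euler--Lagrange equation, and Section \ref{critical} proves Theorem \ref{main}. Section \ref{global}, which is not needed for that proof, uses the same notation to shorten the proofs of the two global results \cite[Theorems 1.5 and 1.6]{FPV}.

\section{Preliminaries}\label{prelim}

\subsection{The Heisenberg group}
Write points of $\hh=\rr^2\times\rr$ as $(z,t)$, with $z=(x,y)$ and $r=|z|$, and let $Jz=(-y,x)$. The group law is $(z,t)\cdot(z',t')=(z+z',t+t'-\langle Jz,z'\rangle)$, and the intrinsic dilations are $(z,t)\mapsto(\lambda z,\lambda^2t)$. The left-invariant fields
\[
X=\partial_x+y\,\partial_t,\qquad Y=\partial_y-x\,\partial_t,\qquad T=\partial_t
\]
are declared orthonormal. The horizontal distribution, spanned by $X$ and $Y$, is the kernel of $\omega=dt+\langle Jz,dz\rangle$. We identify horizontal vectors with their projections to $\rr^2$.

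\subsection{Surfaces}
Let $S$ be a closed surface, let $S_0$ be its set of characteristic points, and put $\Sigma=S\setminus S_0$. On $\Sigma$, let $\nu=(\cos\vartheta,\sin\vartheta)$ be the outer horizontal unit normal. The angle $\vartheta$ is defined modulo $2\pi$. The tangent plane is spanned by
\[
e=J\nu\qquad\text{and}\qquad\s=T-\alpha\nu,
\]
and this defines the function $\alpha$. The horizontal mean curvature is $H=e\vartheta$, and $S$ is \emph{mean convex} if $H\geq0$. The forms $n=\langle\nu,dz\rangle$ and $\tau=\langle J\nu,dz\rangle$ satisfy
\begin{equation}\label{ambient}
dn=d\vartheta\wedge\tau,\qquad d\tau=-d\vartheta\wedge n,\qquad d\omega=2\,n\wedge\tau .
\end{equation}
On $\Sigma$, the coframe $(\tau,\omega)$ is dual to $(e,\s)$, and $n=-\alpha\omega$. The area element is $d\sigma=\tau\wedge\omega$, so that $H\,d\sigma=d\vartheta\wedge\omega$. Restricting \eqref{ambient} to $\Sigma$ gives
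\begin{equation}\label{structure}
d\omega=2\alpha\,d\sigma,\qquad d\tau=\alpha H\,d\sigma,\qquad dn=-(e\alpha+2\alpha^2)\,d\sigma,\qquad \s\vartheta=e\alpha+2\alpha^2 .
\end{equation}
The \emph{support functions} $p=\langle z,\nu\rangle$ and $q=\langle z,J\nu\rangle$ satisfy $p^2+q^2=r^2$ and
\begin{equation}\label{ederiv}
ep=Hq,\qquad eq=1-Hp,\qquad e(r^2)=2q,\qquad et=-p .
\end{equation}
At a maximum point of $r$ the tangent plane is vertical, so the point lies in $\Sigma$, and there $q=0$ and $Hp\geq1$. In particular, $H\not\equiv0$.

Near a characteristic point, $S$ is a $C^2$ graph $t=f(z)$. In this chart $\omega=\langle F,dz\rangle$, where $F=Df+Jz$. Thus $S_0=\{F=0\}$, and on $\Sigma$
\[
\nu=-\alpha F,\qquad |\alpha|=|F|^{-1},\qquad d\sigma=|F|\,dx\,dy .
\]
Differentiating the first identity along $e$ and taking components, we get
\begin{equation}\label{graph}
H=-\alpha\,\langle D^2f\,J\nu,J\nu\rangle,\qquad e\alpha+\alpha^2=\alpha^2\langle D^2f\,J\nu,\nu\rangle .
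\end{equation}
Hence $H/\alpha$ is bounded near $S_0$, and $\tmc(S)$ is finite.

\subsection{Pansu--Minkowski spheres}\label{models}
Set $h=\frac1{2L}(\cos s+k/\cos s)$. Then
\begin{equation}\label{profileder}
x_L'=-h\tan s,\qquad t_L'=x_Lh .
\end{equation}
Near either pole of $S_L$, the parameter $s$ is a smooth function of $r\geq0$ and $dt/dr=-r\cot s$. So $S_L$ is of class $C^2$. Away from the poles use the coordinates $(\theta,s)$, where $\theta$ is the polar angle and $r=x_L(s)$. Then $\omega=r(h\,ds+r\,d\theta)$. For $\vartheta=\theta-s$ we have
\[
n=\cos s\,dr-r\sin s\,d\theta=-\frac{\sin s}{r}\,\omega,\qquad \tau=\sin s\,dr+r\cos s\,d\theta .
\]
So $\theta-s$ is the normal angle, and $\alpha=\sin s/r$. Since $r+h=\cos s/L$, it follows that
\begin{equation}\label{modelforms}
d\sigma=\frac{r^2h}{\cos s}\,d\theta\wedge ds,\qquad H\,d\sigma=\frac{r\cos s}{L}\,d\theta\wedge ds,
\end{equation}
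and $(e\alpha+\alpha^2)\,d\sigma=d\alpha\wedge\omega+\alpha^2d\sigma=-r\cos s\,d\theta\wedge ds$. Therefore $S_L$ is mean convex and solves
\begin{equation}\label{EL}
e\alpha+\alpha^2+LH=0\qquad\text{on }\Sigma .
\end{equation}
Left-translations preserve this equation. A dilation by $\lambda$ replaces $L$ with $L/\lambda$.

\section{Variation formulas}\label{variation}

A \emph{non-characteristic variation} is a smooth family of diffeomorphisms $\Phi_\eps$ of $\hh$, with $\Phi_0=\mathrm{id}$, all equal to the identity outside a compact set disjoint from $S_0$. If $\mathbf X$ is its velocity, set $\varphi=\langle\mathbf X,\nu+\alpha T\rangle$. Every $\varphi\in C_c^\infty(\Sigma)$ arises in this way, from the flow of an extension of $\varphi\nu$.

\begin{proposition}\label{first}
The first variations of area and total mean curvature are
\[
\delta\sigma=\int_\Sigma\varphi H\,d\sigma,\qquad \delta\tmc=-4\int_\Sigma\varphi\,(e\alpha+\alpha^2)\,d\sigma .
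\]
Condition (i) of Theorem \ref{main} holds if and only if \eqref{EL} holds for some $L\in\rr$. Condition (iii) holds if and only if \eqref{EL} holds with $L=\tmc(S)/(6\sigma(S))$.
\end{proposition}

\begin{proof}
Regard $\vartheta$ and $\alpha$ as coordinates, and lift each $\Phi_\eps(\Sigma)$ to $\hh\times\mathbb S^1\times\rr$. The form $\Theta=n+\alpha\omega$ vanishes on the lifts, and takes the value $\varphi$ on the velocity of the lifted variation. The two functionals are the integrals over the lifts of $\tau\wedge\omega$ and of $d\vartheta\wedge\omega+2\alpha\,n\wedge\omega$, because $n\wedge\omega$ vanishes on them. By \eqref{ambient},
\[
d(\tau\wedge\omega)=\Theta\wedge d\vartheta\wedge\omega,\qquad
d(d\vartheta\wedge\omega+2\alpha\,n\wedge\omega)=2\,\Theta\wedge(d\vartheta\wedge\tau-d\alpha\wedge\omega).
\]
Cartan's formula and Stokes' theorem give $\delta\sigma=\int\varphi\,d\vartheta\wedge\omega$ and $\delta\tmc=2\int\varphi\,(dn-d\alpha\wedge\omega)$. By \eqref{structure}, these are the stated formulas.

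Since $H\not\equiv0$, some variation has $\delta\sigma\neq0$. Composing it with any other variation and applying the Lagrange multiplier rule in the two parameters, we see that (i) is equivalent to $\delta\tmc=4L\,\delta\sigma$ for a constant $L$ and all $\varphi$. This is \eqref{EL}. The last assertion follows from $\sigma^{2/3}\delta\Q=\delta\tmc-\frac{2\tmc}{3\sigma}\delta\sigma$.
\end{proof}

\section{Total mean curvature: critical points}\label{critical}

In Sections \ref{transport}--\ref{symmetry}, $S$ is a closed, mean convex solution of \eqref{EL}.

\subsection{Transport equations}\label{transport}
Set $V=\s+Le$ and $\eta=\tau-L\omega$. Then $(\eta,\omega)$ is dual to $(e,V)$, and $\eta\wedge\omega=d\sigma$. By \eqref{structure} and \eqref{EL}, we have $V\vartheta=\alpha^2$ and, for all smooth functions $u,v$,
\begin{equation}\label{d}
d(u\eta+v\omega)=\big(ev+2\alpha v-Vu+\alpha(H-2L)u\big)\,d\sigma .
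\end{equation}
Apply \eqref{d} first to the closed form $d\vartheta=H\eta+\alpha^2\omega$, and then to $d\alpha=-(\alpha^2+LH)\eta+(V\alpha)\omega$. This gives
\begin{align}
VH&=\alpha H(H-4L),\label{VH}\\
e(V\alpha)+4\alpha\,V\alpha&=\alpha R,\qquad\text{where }R=(H-2L)\alpha^2+2L^2H.\label{eVa}
\end{align}
Moreover, \eqref{structure} and \eqref{EL} show that the form $\mu=\alpha^2\omega+2L\tau$ is closed.

\begin{lemma}\label{system}
The functions $M=\alpha^2r^2+2Lp$ and $N=2\alpha q-\alpha^2r^2+2Lp$ satisfy
\[
\alpha\,eM=(M-N)\,e\alpha,\qquad \alpha\,VN=(N-M)\,V\alpha .
\]
\end{lemma}

\begin{proof}
Note that $M-N=2\alpha(\alpha r^2-q)$. By \eqref{ederiv} and \eqref{EL},
\[
eM=2\alpha r^2\,e\alpha+2q(\alpha^2+LH)=2(\alpha r^2-q)\,e\alpha .
\]
Since $Vz=-\alpha\nu+LJ\nu$ and $V\vartheta=\alpha^2$, we have
\[
Vp=\alpha^2q-\alpha,\qquad Vq=L-\alpha^2p,\qquad V(r^2)=2Lq-2\alpha p .
\]
Hence $2\alpha\,Vq-\alpha^2V(r^2)+2L\,Vp=0$, and so $VN=2(q-\alpha r^2)\,V\alpha$.
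\end{proof}

\subsection{Characteristic points}

\begin{lemma}\label{pole}
Translate a characteristic point to the origin. Then $D^2f(0)=cI$ for some $c\in\rr$.
\end{lemma}

\begin{proof}
Let $A=D^2f(0)$ and $B=A+J=DF(0)$. By \eqref{graph} and \eqref{EL}, $\langle D^2f\,J\nu,\nu\rangle=O(|F|)$, where $\nu=\pm F/|F|$. Suppose that $w=Bv\neq0$. Passing to the limit along the ray $z=\eps v$, we find $\langle AJw,w\rangle=0$, so $w$ is an eigenvector of the symmetric matrix $A$. The image of $B$ is thus invariant under $A$ and under $B$, hence under $J$. It is nonzero because $B$ is not symmetric, so it is all of $\rr^2$. Therefore every nonzero vector is an eigenvector of $A$.
\end{proof}

It follows that $F=cz+Jz+o(r)$. Thus characteristic points are isolated, and $S_0$ is finite. We call its points \emph{poles}, and attach to each the number $k=c^2/(1+c^2)\in[0,1)$. Since $F$ is $C^1$ and $\nu=-\alpha F$, at a pole placed at the origin we have, as $r\to0$,
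\begin{equation}\label{asym}
\alpha^2r^2\to1-k,\qquad \alpha q\to1-k,\qquad V\alpha=O(|\alpha|^3),\qquad |d\vartheta|+|\mu|=O(r^{-1}).
\end{equation}
On small circles around the pole, $\alpha^2\omega=(1-k+o(1))\,d\theta$, the form $\tau$ is bounded, and $\nu$ has degree one. So the periods of the closed forms $\mu$ and $d\vartheta$ on these circles are
\begin{equation}\label{periods}
\oint\mu=2\pi(1-k),\qquad\oint d\vartheta=2\pi .
\end{equation}

\begin{lemma}\label{topology}
We have $L>0$, and $S$ is a sphere with two poles, which have the same value of $k$. Moreover, there is $g\in C^\infty(\Sigma)$ such that $Vg>0$ on $\Sigma$ and $g=O(|\log r|)$ at each pole.
\end{lemma}

\begin{proof}
By \eqref{structure} and \eqref{EL}, $dn=(LH-\alpha^2)\,d\sigma$. The form $n$ is bounded, so Stokes' theorem on the complement of shrinking discs around the poles gives
\begin{equation}\label{positive}
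L\,\tmc(S)=\int_\Sigma\alpha^2\,d\sigma>0 .
\end{equation}
Here $\alpha\not\equiv0$ because $T$ is not tangent to $S$ near a maximum point of $t$. As $H\geq0$, we get $L>0$.

If $S_0$ were empty, then at the maximum and at the minimum of $\alpha$ we would have $0=-e\alpha\geq\alpha^2$. This would force $\alpha\equiv0$, so $S_0\neq\emptyset$. The tangent field $e/\sqrt{1+\alpha^2}$ extends continuously to $S$, and its zeros are the poles. Near a pole it equals $\pm JF/\sqrt{1+|F|^2}$, so it has index $1$ there. By the Poincar\'e--Hopf theorem, $\chi(S)=\#S_0>0$. Since $S$ is orientable, it is a sphere with two poles.

Thus $\Sigma$ is an annulus. By \eqref{periods}, the two poles have the same $k$, and $\mu-(1-k)\,d\vartheta=dg$ for some function $g$. Then $Vg=k\alpha^2+2L^2>0$, and the bound on $g$ follows from \eqref{asym}.
\end{proof}

\subsection{Two sign conditions}\label{signs}

\begin{lemma}\label{Hbound}
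We have $H\geq4L$ on $\Sigma$.
\end{lemma}

\begin{proof}
Let $P=H(4L-H)$. By \eqref{VH}, $VP=2\alpha(H-2L)P$. For any smooth $\chi:\rr\to\rr$, formula \eqref{d} therefore gives
\[
d\big(g\,\chi(P)\,\eta\big)=\Big(-\chi(P)\,Vg+g\,\alpha\,(H-2L)\big(\chi(P)-2P\chi'(P)\big)\Big)\,d\sigma .
\]
Fix a smooth nondecreasing function $\psi$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and take $\chi(P)=\sqrt{|P|}\,\psi(P/\eps)$. Then $\chi(P)$ vanishes unless $0<H<4L$, and
\[
0\leq\chi(P)\leq2L,\qquad |\chi(P)-2P\chi'(P)|\leq C\sqrt\eps ,
\]
with $C$ independent of $\eps$. Apply Stokes' theorem outside discs of radius $\rho$ around the poles. The boundary terms are $O(\rho|\log\rho|)$, so letting $\rho\to0$ we obtain
\[
\int_\Sigma\chi(P)\,Vg\,d\sigma\leq 2LC\sqrt\eps\int_\Sigma|g\alpha|\,d\sigma .
\]
The last integral is finite, because $|\alpha|\,d\sigma=dx\,dy$ near the poles. Letting $\eps\to0$, monotone convergence gives $\int_{\{P>0\}}\sqrt P\,Vg\,d\sigma=0$. As $Vg>0$, the function $H$ takes no value in $(0,4L)$. Since $\Sigma$ is connected and $\tmc(S)>0$, the claim follows.
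\end{proof}

In particular,
\begin{equation}\label{ealpha}
e\alpha\leq-\alpha^2-4L^2<0 .
\end{equation}
So $\arctan(\alpha/2L)$ decreases at rate at least $2L$ along $e$, and every maximal integral curve of $e$ has finite length. Such a curve must tend to a pole at each end, and along it $\alpha$ decreases from $+\infty$ to $-\infty$. Hence $\alpha\to+\infty$ at one pole, which we call the \emph{north pole}, and $\alpha\to-\infty$ at the other. Every maximal integral curve of $e$ starts at the north pole.

\begin{lemma}\label{Valpha}
We have $V\alpha>0$ on $U=\{\alpha>0\}$.
\end{lemma}

\begin{proof}
By \eqref{eVa} and \eqref{EL}, the function $Z=\alpha^{-4}\,V\alpha$ satisfies
\[
eZ=\frac{4LH}{\alpha}\,Z+\frac{R}{\alpha^3}\qquad\text{on }U,
\]
and $R>0$ by Lemma \ref{Hbound}. Follow an integral curve of $e$ from the north pole. At its initial point, $Z\to0$ by \eqref{asym}, and $H/\alpha$ stays bounded by \eqref{graph}. Therefore $Z\exp(-\int4LH/\alpha)$ increases strictly from $0$ as long as the curve stays in $U$.
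\end{proof}

\subsection{The maximum principle}\label{symmetry}

\begin{proposition}\label{max}
Translate the north pole to the origin. Then $M=N=1-k$ on $U$.
\end{proposition}

\begin{proof}
By \eqref{asym}, both $M$ and $N$ tend to $1-k$ at the origin. In particular, they are bounded on $U$. For $\eps>0$, the function
\[
\max\{M,N\}-\frac\eps\alpha
\]
extends continuously to $U\cup\{0\}$ and tends to $-\infty$ as $\alpha\to0$. So it attains its maximum. Suppose that this happens at a point of $U$. If $M\geq N$ there, the point is also a maximum point of $M-\eps/\alpha$. However, Lemma \ref{system} and \eqref{ealpha} give
\[
e\Big(M-\frac\eps\alpha\Big)=\Big(M-N+\frac\eps\alpha\Big)\frac{e\alpha}{\alpha}\neq0 .
\]
If $N\geq M$ there, the point is a maximum point of $N-\eps/\alpha$. However, Lemmas \ref{system} and \ref{Valpha} give
\[
V\Big(N-\frac\eps\alpha\Big)=\Big(N-M+\frac\eps\alpha\Big)\frac{V\alpha}{\alpha}\neq0 .
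\]
Hence the maximum is attained at the origin, where the value is $1-k$. Letting $\eps\to0$ yields $M,N\leq1-k$. The pair $(-M,-N)$ solves the same system, so the same argument yields $M,N\geq1-k$.
\end{proof}

\begin{proposition}\label{rigid}
Up to a dilation and a left-translation, $S$ is a Pansu--Minkowski sphere.
\end{proposition}

\begin{proof}
Dilations do not change $k$, so we may assume that $2L=1-k$. Place the north pole at the origin. Proposition \ref{max} says that
\[
q=\alpha r^2,\qquad \alpha^2r^2+2Lp=1-k\qquad\text{on }U.
\]
The second relation shows that $r>0$, and then the first shows that $q>0$. Follow an integral curve of $e$ from the origin until $\alpha=0$. Along it $ep=Hq>0$, so $p>0$. We may thus write $(p,q)=r(\cos s,\sin s)$ with $0<s<\frac\pi2$, and the two relations become
\[
\alpha r=\sin s,\qquad 2Lr\cos s=\cos^2s-k .
\]
The second of these is $r=x_L(s)$. In particular, $s<s_L$ and $s\to s_L$ at the origin, while $s\to0$ as $\alpha\to0$. By \eqref{ederiv}, $er=\sin s$ and $et=-r\cos s$. Comparing with \eqref{profileder}, we find $t=t_L(s)-t_L(s_L)$. So the closure of $U$ lies in a left-translate of $S_L$, and $\{\alpha=0\}$ lies in its equator $\{s=0\}$.

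The automorphism $(x,y,t)\mapsto(x,-y,-t)$ changes the signs of $\alpha$ and $e$, and preserves $H$, $k$, equation \eqref{EL} and the surface $S_L$. The same conclusion therefore holds for $\{\alpha<0\}$, with a second left-translate of $S_L$. By \eqref{ealpha}, the set $\{\alpha=0\}$ is a nonempty compact curve without boundary, so it coincides with both equators. The equator determines the translation: its projection determines the $z$-component, and its height then determines the $t$-component. Thus $S$ is contained in a single left-translate of $S_L$. Both are closed connected surfaces, so they are equal.
\end{proof}

\begin{remark}
Mean convexity was used only to show that $L>0$ and $S_0\neq\emptyset$. If a closed solution of \eqref{EL} has a characteristic point, \eqref{positive} still holds. Reversing the normal if necessary, we then have $L>0$ and $\tmc(S)>0$, and the proof goes through unchanged. In particular, every closed solution that is not a torus is a Pansu--Minkowski sphere, up to dilations and left-translations.
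\end{remark}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{first} and \ref{rigid} give (i)$\Rightarrow$(ii). Proposition \ref{first} and Section \ref{models} give the converse.

For the remaining statements, put $\ell=2s_L\in(0,\pi]$, so that $L=\frac14$ corresponds to $\ell=\frac\pi2$. Set
\[
a=\sin\ell-\ell\cos\ell>0,\qquad b=a-\tfrac13\sin^3\ell .
\]
Integrating \eqref{modelforms}, with $k=\cos^2s_L$, we obtain
\begin{align*}
\tmc(S_L)&=\frac{\pi}{L^2}\int_{-s_L}^{s_L}(\cos^2s-k)\,ds=\frac{\pi a}{2L^2},\\
\sigma(S_L)&=\frac{\pi}{4L^3}\int_{-s_L}^{s_L}\Big(\cos^2s-k-\frac{k^2}{\cos^2s}+\frac{k^3}{\cos^4s}\Big)ds=\frac{\pi b}{8L^3}.
\end{align*}
By Propositions \ref{first} and \ref{rigid}, condition (iii) holds if and only if $S$ is, up to dilations and left-translations, a sphere $S_L$ with $\tmc(S_L)=6L\,\sigma(S_L)$. This equality means $2a=3b$. Since
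\[
2a-3b=\cos\ell\,(\ell-\sin\ell\cos\ell),
\]
it holds exactly when $\ell=\frac\pi2$. Thus (iii) and (iv) are equivalent.

Finally, $\Q(S_L)^3=8\pi a^3/b^2$, which equals $18\pi$ at $\ell=\frac\pi2$. Its derivative in $\ell$ has the sign of
\[
3a'b-2ab'=-m(\ell)\sin\ell\cos\ell,\qquad\text{where }m(\ell)=\ell^2+\ell\sin\ell\cos\ell-2\sin^2\ell .
\]
We have $m(0)=m'(0)=0$ and $m''=4a\sin\ell$, so $m>0$ on $(0,\pi]$. Hence $\ell=\frac\pi2$ is the unique minimum point.
\end{proof}

\section{Global minimality properties}\label{global}

We close with short proofs of \cite[Theorems 1.5 and 1.6]{FPV}. In the first, the intermediate bound \eqref{linear} and the connectedness argument for equality are taken from \cite{FPV}. Our derivation of \eqref{linear} applies the Modica--Mortola trick to the support function.

\begin{theorem}
If $S$ is closed, mean convex and invariant under rotations about the $t$-axis, then $\Q(S)\geq(18\pi)^{\frac13}$. Equality holds exactly for $S_{\frac14}$, up to dilations and vertical translations.
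\end{theorem}

\begin{proof}
Dilate so that $\max r=1$. Since $\omega(\partial_\theta)=r^2$, the set $S_0$ is the intersection of $S$ with the axis, and $e$ is transverse to the orbits of the rotations. Parametrize the profile by the flow of $e$, and write $'$ for $e$. The profile is either closed, or an arc with $r\to0$ at both ends. Along it,
\[
\sigma(S)=2\pi\int r^2,\qquad \tmc(S)=2\pi\int Hr^2 .
\]
By \eqref{ederiv}, $r^2-Hp(p^2-q^2)=(p^2q+q^3/3)'$, and this has integral zero. Therefore
\begin{equation}\label{linear}
\tmc(S)-\sigma(S)=2\pi\int H\big(p^2(1-p)+q^2(1+p)\big)\geq4\pi\int|p|\sqrt{1-p^2}\,|p'|\geq\frac{8\pi}3 .
\end{equation}
The last step holds because $p$ goes from $0$ to $1$ and back. Indeed, $p=1$ where $r=1$. On an arc, $p\to0$ at both ends. On a closed profile, $p=-t'$ vanishes somewhere. The arithmetic--geometric mean inequality now gives $\tmc\geq\frac\sigma2+\frac\sigma2+\frac{8\pi}3\geq(18\pi\sigma^2)^{1/3}$.

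If equality holds, then $p^2(1-p)=q^2(1+p)$ on the open set $\{H>0\}$. Differentiating, we get $q\big(H(4p-r^2)-2(1+p)\big)=0$ on this set. As $|p|\leq r\leq1$, this gives $H\geq1$ at its points where $q\neq0$. On intervals where $q=0$ we have $Hp=1$, so again $H\geq1$. By continuity $\{H>0\}=\{H\geq1\}$, and by connectedness $H>0$ on all of $\Sigma$. Small rotationally invariant non-characteristic variations therefore preserve mean convexity, and $\delta\Q=0$ along them. Since $H$ and $e\alpha+\alpha^2$ are rotationally invariant, Proposition \ref{first} shows that (iii) holds. Theorem \ref{main} concludes the proof.
\end{proof}

\begin{theorem}
The ellipsoids $E_\lambda=\{\lambda^{-2}x^2+\lambda^2y^2+t^2=1\}$, $\lambda\geq1$, are strictly mean convex, with $\tmc(E_\lambda)=2\pi^2$ and $\sigma(E_\lambda)\to\infty$ as $\lambda\to\infty$. Hence $\inf\Q=0$ among closed, mean convex surfaces.
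\end{theorem}

\begin{proof}
On $E_1$ write $(r,t)=(\cos\xi,\sin\xi)$. As in Section \ref{models}, we find $\vartheta=\theta-\arctan(\sin\xi)$ and
\[
H\,d\sigma=\frac{2\cos\xi}{1+\sin^2\xi}\,d\theta\wedge d\xi .
\]
So $H>0$ and $\tmc(E_1)=2\pi^2$. The map $(x,y,t)\mapsto(\lambda x,y/\lambda,t)$ sends $E_1$ to $E_\lambda$ and preserves $\omega$. It replaces $\vartheta$ by $\phi(\vartheta)$, where $\phi$ is an orientation-preserving diffeomorphism of the circle. Thus it multiplies $H\,d\sigma=d\vartheta\wedge\omega$ by $\phi'(\vartheta)>0$, which has mean $1$. It multiplies $d\sigma$ by the length of the image of $e$, which is at least $\lambda|\sin\vartheta|$. Integrating first in $\theta$, we get $\tmc(E_\lambda)=\tmc(E_1)$ and $\sigma(E_\lambda)\geq\frac{2\lambda}{\pi}\sigma(E_1)$.
\end{proof}

\end{document}
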